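\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\title[Full gas dynamics on networks]{Small Data Blow-up and Well-posedness for Full Gas Dynamics on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the small data theory of the Euler equations does not carry over from the line to networks. Near every state of rest at a junction of three or more pipes, there are Lipschitz data of arbitrarily small total variation with a solution whose total variation, and later whose pressure, become infinite in finite time. This holds for every adiabatic exponent and for a class of coupling conditions containing equal pressure, equal momentum flux and the artificial state condition of Holle, Herty and Westdickenberg. For the last condition, stagnation is the only obstruction near a uniform gas at rest: every stationary state with non-zero throughflow has a neighborhood in which the Cauchy problem is globally well-posed, even if the flow in some pipes changes direction. For large temperature differences, the generalized Riemann problem can have three solutions.
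\end{abstract}

\maketitle

\section{Introduction}
A gas network is described by one-dimensional conservation laws on the edges of a graph and by coupling conditions at its vertices, see the survey \cite{BCGHP}. We study one junction with $d$ pipes of cross-sections $A_k>0$. In each pipe an ideal gas with adiabatic exponent $\gamma>1$ obeys
\begin{equation}\label{eq:Euler}
\begin{cases}
\partial_t\rho_k+\partial_x(\rho_ku_k)=0,\\
\partial_t(\rho_ku_k)+\partial_x(\rho_ku_k^2+p_k)=0,\\
\partial_t\big(\frac{\rho_ku_k^2}2+\frac{p_k}{\gamma-1}\big)+\partial_x\big(\frac{\rho_ku_k^3}2+\frac{\gamma p_ku_k}{\gamma-1}\big)=0,
\end{cases}\quad t>0,\ x>0.
\end{equation}
We write states as $U=(p,u,\kappa)$ with $\kappa=p^{1/\gamma}/\rho$, so that $\log\kappa$ is a positive multiple of the specific entropy. The traces at $x=0$ conserve mass and energy. With $m_k=A_k\rho_ku_k$, this means
\begin{gather}
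\sum_{k=1}^d m_k=0,\label{eq:M}\\
\sum_{k=1}^d A_kp_ku_k+\frac{\gamma-1}{2\gamma}\sum_{k=1}^d m_ku_k^2=0.\label{eq:E}
\end{gather}
Pipe $k$ is an \emph{outlet} if $u_k>0$ at the junction and an \emph{inlet} if $u_k<0$.

\subsection{Previous results}
On the line, data of small total variation generate global solutions of small total variation \cite{Gl}. These depend Lipschitz continuously on the data \cite{BLY,Br} and are unique \cite{BD}. For isentropic gas the existence and stability theory extends to junctions near subsonic stationary states, states of rest included \cite{CHS}.

For \eqref{eq:Euler}, conditions \eqref{eq:M}--\eqref{eq:E} have been supplemented by equal momentum flux \cite{CMau}, by equal pressure \cite{He}, and by equal stagnation enthalpy together with a mixing rule for the entropy \cite{LM}. Junctions of two pipes are treated in \cite{CMar}. As far as we know, the well-posedness theorems for three or more pipes all keep the direction of the flow in every pipe fixed. The reason is that an outlet needs one boundary condition more than an inlet.

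Holle, Herty and Westdickenberg \cite{HHW} derived a coupling condition from a kinetic model by maximizing the dissipation at the junction. It makes no reference to flow directions. They solved the Riemann problem and the small data Cauchy problem for isentropic gas. For full gas dynamics they formulated the condition, pointed out the changing number of characteristics, and left existence and uniqueness open. We state their condition for general $\gamma$. As in \cite{DL}, let $\mathcal V(U_*)$ be the set of traces at $x=0+$ of the Lax solutions to Riemann problems with left state $U_*$.

\begin{definition}\label{def:HHW}
Traces $(U_1,\dots,U_d)$ satisfy the artificial state condition if \eqref{eq:M}--\eqref{eq:E} hold and there is a state $U_*=(p_*,0,\kappa_*)$ with $U_k\in\mathcal V(U_*)$ for all $k$.
\end{definition}

\subsection{A dichotomy at the junction}
Our main result, Theorem \ref{thm:blowup}, shows that the restriction on the flow directions hides a real instability. Let $d\ge3$ and fix any state of rest. Then there are Lipschitz perturbations, arbitrarily small in amplitude and in total variation, with an entropy solution such that
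\[
\TV\rho(t,\cdot)\to\infty\quad\text{as }t\uparrow T_0,\qquad \sup p(t,\cdot)\to\infty\quad\text{as }t\uparrow T,
\]
where $T_0<T<\infty$. Before $T_0$ the solution is Lipschitz continuous. The theorem applies to the artificial state condition, to equal pressure, to equal momentum flux, and to general smooth pressure loss laws.

The mechanism is the following. Two inlets carry gas of slightly different temperatures into one outlet. The temperature of the mixture depends on the \emph{ratio} of the two fluxes. When the flow is slow, tiny sound waves change this ratio by a fixed amount. While the flow is being shut down, the junction can therefore write an entropy profile of infinite variation into the outlet at a small cost in the data. We design a profile which amplifies a weak shock without bound.

Theorem \ref{thm:cauchy} is the positive counterpart for the artificial state condition. Near a uniform gas at rest, every stationary state with throughflow $q>0$ is stable. The Cauchy problem is globally well-posed if the variation of $(p,u)$ is at most $\eps_0q$ and the variation of $\kappa$ is at most $\eps_0$, with $\eps_0$ independent of $q$. Some pipes may be idle in the stationary state, and the flow in them may reverse any number of times. Hence, for $d\ge3$, a stationary state near a uniform gas at rest is stable under perturbations of small variation if and only if gas flows through the junction. Finally, Proposition \ref{prop:three} shows that the global uniqueness theorem of \cite{HHW} for the isentropic Riemann problem has no analogue for \eqref{eq:Euler}.

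Several ingredients have predecessors. Bressan and Yu \cite{BY} found blow-up of the total variation at traffic junctions with transported turning preferences, for densities that may vanish. The cumulation of shocks in ever thinner layers is an idea of Zababakhin \cite{Za}, see also \cite{KKR}. We need it for weak shocks and smooth layers of arbitrarily small contrast, and we give a proof. Amplification of waves by repeated changes of the cross-section was observed in \cite{CMar}. For Theorem \ref{thm:cauchy} we weight incoming and outgoing sound waves differently, as in \cite{CHS}. The additional device there is a weight for contact discontinuities which depends on the mass flux.

\subsection{Organization of the paper}
Section \ref{sec:basic} contains the notation and the class of coupling conditions. Sections \ref{sec:riemann} and \ref{sec:cauchy} treat the Riemann and the Cauchy problem for the artificial state condition. In Section \ref{sec:layers} we construct the amplifying profile, and in Section \ref{sec:blowup} we prove the blow-up theorem. These two sections do not use Sections \ref{sec:riemann} and \ref{sec:cauchy}. We conclude in Section \ref{sec:conclusion}.

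\section{The full Euler equations and basic definitions}\label{sec:basic}
\subsection{Coupling conditions and entropy solutions}
A \emph{coupling condition} is a set $\mathcal C$ of vectors $(U_1,\dots,U_d)$ satisfying \eqref{eq:M}--\eqref{eq:E}. Each element of $\mathcal C$, extended as a constant along the pipes, is a \emph{stationary state}. A \emph{state of rest} has $u_k=0$, a common pressure and arbitrary $\kappa_k>0$.

An \emph{entropy solution} on $[0,T)$ is a weak solution of \eqref{eq:Euler}, continuous in time with values in $L^1_{\rm loc}$, such that
\[
\partial_t(\rho_k\log\kappa_k)+\partial_x(\rho_ku_k\log\kappa_k)\ge0
\]
and such that the traces at $x=0+$ exist and belong to $\mathcal C$ for a.e.\ $t$. We require that $|u_k|$, $\rho_k^{\pm1}$ and $p_k^{\pm1}$ are bounded on compact time intervals.

The blow-up theorem only uses flows with a single outlet.

\begin{definition}\label{def:loss}
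We call $\mathcal C$ a pressure loss condition if it contains all states of rest and the following holds for every pipe $i$. For $k\ne i$ there are smooth functions $P_k$ of $\eta$ and of the positive variables $p_i$, $(r_j)_{j\ne i}$, $(\kappa_j)_j$, defined near $\{\eta=0\}$, with $P_k=p_i$ at $\eta=0$. The set $\mathcal C$ contains every vector with
\[
u_i=\eta>0,\qquad u_k=-\eta r_k,\quad p_k=P_k\quad(k\neq i)
\]
which satisfies \eqref{eq:M}, \eqref{eq:E} and $\sum_km_k\log\kappa_k\ge0$.
\end{definition}

For equal pressure, $P_k=p_i$. For equal momentum flux, $P_k$ is given by the implicit function theorem. For the artificial state condition, $\kappa_*=\kappa_i$, the pressure $p_*$ is determined by the 1-rarefaction curve through $U_i$, and $P_k$ is the pressure at velocity $u_k$ on the 1-shock curve of $U_*$. Losses of the form $\rho_iu_i^2$ times a smooth function of the flow ratios are also included. The condition of \cite{LM} is not of this type.

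\subsection{Lagrangian coordinates and shocks}
In the mass coordinate $y$, classical solutions satisfy
\begin{equation}\label{eq:Lag}
p_t+Z^2u_y=0,\qquad u_t+p_y=0,\qquad \kappa_t=0,\qquad Z=\sqrt{\gamma/\kappa}\;p^{\frac{\gamma+1}{2\gamma}}.
\end{equation}
Let $H(p)=\frac{2\sqrt\gamma}{\gamma-1}p^{\frac{\gamma-1}{2\gamma}}$. Then $\sqrt\kappa H'=1/Z$ and
\begin{equation}\label{eq:char}
\dd u\pm\sqrt\kappa\,\dd H(p)=0\quad\text{along }\ \dd y/\dd t=\pm Z.
\end{equation}
Behind a shock moving to the right into the state $(1,0,K)$ we have $p>1$ and
\begin{equation}\label{eq:RH}
u=\sqrt Kf(p),\qquad\kappa=Kg(p),
\end{equation}
where
\[
f(p)=\frac{\sqrt2\,(p-1)}{\sqrt{(\gamma+1)p+\gamma-1}},\qquad g(p)=p^{1/\gamma}\,\frac{(\gamma-1)p+\gamma+1}{(\gamma+1)p+\gamma-1}.
\]
The shock speed $(p-1)/u$ lies strictly between the values of $Z$ ahead of and behind the shock. We put $U_P=(P,f(P),g(P))$.

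\section{The generalized Riemann problem}\label{sec:riemann}
In this section and the next we impose the artificial state condition. We normalize the uniform gas at rest to $(1,0,1)$ and put $Z_0=\sqrt\gamma$. Constants depend only on $\gamma$, $d$ and the $A_k$, and $\eps$ is sufficiently small. A state is \emph{$\eps$-small} if $|p-1|+|u|+|\kappa-1|\le\eps$. We write $m^\pm=\max(\pm m,0)$.

Near $(1,0,1)$, the 1-waves have negative speed and the 3-waves have positive speed. The 1-wave curve of $U_*$ is a graph $p=\mathcal P(u;p_*,\kappa_*)$ with
\begin{equation}\label{eq:P}
\mathcal P\in C^2,\qquad\mathcal P(0;p_*,\kappa_*)=p_*,\qquad\partial_u\mathcal P(0;1,1)=-Z_0.
\end{equation}
Thus a small state belongs to $\mathcal V(U_*)$ if and only if $p=\mathcal P(u;p_*,\kappa_*)$ and, in case $u>0$, also $\kappa=\kappa_*$.

\begin{definition}
A junction state $J$ consists of $U_*$ and states $(p_k,u_k,\kappa_k)$ with $p_k=\mathcal P(u_k;p_*,\kappa_*)$, such that its traces $(p_k,u_k,\kappa_k^\flat)$ satisfy \eqref{eq:M}--\eqref{eq:E}. Here $\kappa_k^\flat=\kappa_*$ if $u_k>0$ and $\kappa_k^\flat=\kappa_k$ otherwise. It solves the generalized Riemann problem with data $(\hat U_k)$ if each $(p_k,u_k,\kappa_k)$ is joined to the right state $\hat U_k$ by a 3-wave.
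\end{definition}

So $\kappa_k$ is the value to the right of the contact discontinuity, which lies in the pipe exactly if $u_k>0$. Put $G=\sum_km_k\kappa^\flat_k=\sum_kA_kp_k^{1/\gamma}u_k$. Then
\begin{equation}\label{eq:mix}
\kappa_*\sum_km_k=G-\sum_km_k^-(\kappa_*-\kappa_k),
\end{equation}
and \eqref{eq:E} gives
\begin{equation}\label{eq:G}
G=\sum_kA_k(p_k^{1/\gamma}-p_k)u_k-\frac{\gamma-1}{2\gamma}\sum_km_ku_k^2.
\end{equation}

We fix an $\eps$-small stationary state $\bar U$ with \emph{throughflow}
\[
q=\sum_k\bar m_k^+=\sum_k\bar m_k^->0.
\]
Note that $q\le C\eps$. We call data or junction states \emph{$\eps$-close} if all their states are $\eps$-small and $|p_k-\bar p_k|+|u_k-\bar u_k|\le\eps q$. Then $|u_k|\le Cq$ and $|m_k-\bar m_k|\le C\eps q$. We will also use the next lemma with a fixed multiple of $\eps$ in place of $\eps$. This only affects the constants in front of $\eps$.

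\begin{lemma}\label{lem:diff}
Let $J$ be an $\eps$-close and $J'$ an $\eps$-small junction state. Denote differences by $\Delta$ and put
\[
D=\sum_k(|\Delta p_k|+|\Delta u_k|),\quad\alpha=\sum_k|\Delta p_k-Z_0\Delta u_k|,\quad\beta=\sum_km_k^-|\Delta\kappa_k|,
\]
where $m_k$ belongs to $J$. Then
\begin{equation}\label{eq:diff}
D+\sum_k|\Delta m_k|\le C(\alpha+\beta),\qquad q|\Delta\kappa_*|\le(1+C\eps)\beta+C\eps\alpha.
\end{equation}
\end{lemma}
\begin{proof}
Let $X=D+|\Delta p_*|$ and $Y=q|\Delta\kappa_*|$. We pass from $J$ to $J'$ by changing the variables $\kappa$ first, while the velocities are still $O(q)$. This gives
\[
|\Delta m_k^-|\le C(X+\beta),\qquad|\Delta m_k^+|\le C(X+Y).
\]
By \eqref{eq:P} we have $\partial_{\kappa_*}\mathcal P=O(|u|)$, so in the same way
\[
\Delta p_k+Z_0\Delta u_k=\Delta p_*+O(\eps X+Y).
\]
Hence $2Z_0\Delta u_k$ and $2\Delta p_k$ are both equal to $\Delta p_*+O(\alpha+\eps X+Y)$. From \eqref{eq:E} we get $\sum_kA_k\Delta u_k=O(\eps)(X+Y+\beta)$. This bounds $\Delta p_*$, and we obtain
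\begin{equation}\label{eq:X}
X\le C(\alpha+Y+\beta).
\end{equation}
So far \eqref{eq:M} has not been used. Together with \eqref{eq:mix} it yields
\[
\Big(\sum_km_k^-\Big)\Delta\kappa_*=\sum_km_k^-\Delta\kappa_k-\sum_k(\kappa_*'-\kappa_k')\Delta m_k^-+\Delta G.
\]
By \eqref{eq:G}, $\Delta G=O(\eps)(X+Y+\beta)$. Therefore $(1-C\eps)Y\le\beta+C\eps(X+Y+\beta)$, and \eqref{eq:diff} follows with \eqref{eq:X}.
\end{proof}

\begin{theorem}\label{thm:riemann}
For $\eps$-close data the generalized Riemann problem has a $C\eps$-close solution. It is the only $C\eps$-small one.
\end{theorem}
\begin{proof}
Let $|\kappa_*-1|\le M\eps$, with $M$ to be chosen. For $p_*$ near $1$ we solve the standard Riemann problems between $U_*$ and $\hat U_k$, and let $(p_k,u_k,\kappa_k)$ be the state to the right of the contact. Since $\partial u_k/\partial p_*$ is close to $1/(2Z_0)$, the left side of \eqref{eq:E} is strictly increasing in $p_*$. It vanishes at a value $p_*=1+O(\eps)$ which is continuous in $\kappa_*$.

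We compare the result with $\bar U$ by \eqref{eq:X}. Along a 3-wave curve,
\begin{equation}\label{eq:3wave}
|\dd p-Z_0\,\dd u|\le C\eps|\dd p|,\qquad|\dd\kappa|\le C|\dd p|.
\end{equation}
Thus $\alpha\le C\eps(q+D)$, $\beta\le C\eps q$ and $Y\le CM\eps q$, which gives $D\le CM\eps q$. If $M\eps$ is small, then $\sum_km_k^-\ge q/2$, $|G|\le C\eps q$ and $|\kappa_k-1|\le C\eps$, with $C$ independent of $M$. For a large fixed $M$, the right side of \eqref{eq:mix} therefore has opposite signs at $\kappa_*=1\pm M\eps$. The intermediate value theorem gives \eqref{eq:M}.

For two solutions, \eqref{eq:3wave} implies $\alpha+\beta\le C\eps D$. They coincide by Lemma \ref{lem:diff}.
\end{proof}

Uniqueness fails without a bound on the temperature differences, however slow the flow is.

\begin{proposition}\label{prop:three}
Let $d=3$ and $A_k=1$. Consider the Riemann data
\[
\hat u=0,\qquad\hat p=(1+\eps,\,1,\,1+\tfrac56\eps),\qquad\hat\rho=\gamma^{-1}(1,100,100).
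\]
For small $\eps>0$ there are at least three self-similar Lax solutions satisfying the artificial state condition.
\end{proposition}
\begin{proof}
Write $\hat p_k=1+\eps b_k$, $\hat\rho_k=z_k^2/\gamma$, $p_*=1+\eps\pi$ and $\rho_*=z^2/\gamma$, with $\pi\in[0,1]$ and $z\in[\frac12,3]$. The standard Riemann problems give
\[
u_k=\eps\,\frac{\pi-b_k}{z+z_k}+O(\eps^2)\quad\text{in }C^1.
\]
As before, \eqref{eq:E} determines $\pi$ as a continuous function of $z$. As $\eps\to0$ it tends uniformly to the solution of $\sum_k(\pi-b_k)/(z+z_k)=0$, which is
\[
\pi(z)=\frac{z+10+\frac56(z+1)}{3z+12}.
\]
The trace of $\gamma\rho$ tends to $z^2$ in outlets and to $z_k^2$ in inlets. Hence $-\gamma\eps^{-1}\sum_km_k$ tends uniformly to
\[
\sum_k(b_k-\pi(z))^+(z_k-z)=\frac{7(1-z^2)+(4z-5)^+(10-z)}{6(3z+12)}.
\]
At $z=\frac12,\frac54,2,3$ this function has the signs $+,-,+,-$. So \eqref{eq:M} holds for three values of $z$ which stay apart as $\eps\to0$. Pipe 2 is an outlet, so the three solutions have different densities there.
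\end{proof}

\section{The generalized Cauchy problem}\label{sec:cauchy}
For $\bar U$ and $q$ as above, let
\[
\mathcal D_\eps=\Big\{U\in\bar U+L^1(0,\infty)\ \Big|\ \sum_k\Big(\frac{\TV p_k+\TV u_k}q+\TV\kappa_k\Big)\le\eps\Big\}.
\]
We use the following facts from the theory on the line, for small total variation.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Front tracking} \cite[Chapter 7]{Br}. When fronts $\sigma,\sigma'$ interact, the total strength of each family, and of the non-physical fronts, grows by at most $C|\sigma\sigma'|$. The interaction potential $Q$ decreases by at least $|\sigma\sigma'|/2$. For given piecewise constant data, the total strength of the non-physical fronts tends to zero with the threshold of the simplified Riemann solver.
\item \emph{The stability functional} \cite{BLY}, \cite[Chapter 8]{Br}. Join two $\nu$-approximate solutions at each point by three Hugoniot jumps of sizes $s_i$ and speeds $\lambda_i$. Let $B_i(x)$ be the total strength of the physical fronts approaching the $i$-th jump, and let $K_1$ be a large constant. Take bounded weights $W_i$ such that $W_i-K_1B_i$ does not depend on $x$. Then the sum, over all fronts $x_\alpha$, of the jumps of $\sum_iW_i|s_i|(\lambda_i-\dot x_\alpha)$ is at most $C\nu$.
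\item \emph{Uniqueness} \cite{BD}. An entropy solution of small total variation is a trajectory of the standard semigroup. The proof estimates the instantaneous error locally in $x$, so it applies in any domain of determinacy.
\end{enumerate}

\begin{theorem}\label{thm:cauchy}
There are $\eps_0,C_*,L>0$, depending only on $\gamma$, $d$ and the $A_k$, with the following property. Let $\eps\le\eps_0$ and let $\bar U$ be an $\eps$-small stationary state with $q>0$. Then every $U\in\mathcal D_\eps$ is the initial value of a global entropy solution $S_tU$ with the artificial state condition, and
\begin{itemize}
\item $S_tU\in\mathcal D_{C_*\eps}$ for all $t\ge0$;
\item $\|S_tU-S_sU'\|_{L^1}\le L(\|U-U'\|_{L^1}+|t-s|)$ for $U,U'\in\mathcal D_\eps$;
\item every entropy solution with initial value $U$ and values in $\mathcal D_{C_*\eps}$ equals $S_tU$.
\end{itemize}
\end{theorem}

\begin{proof}
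We measure sound waves by the jump of $p$ and contacts by the jump of $\kappa$.

\emph{Step 1: The scheme.} Fix $\nu>0$ and approximate the data by piecewise constant functions in $\mathcal D_\eps$. At the \emph{update times} $n\nu$, $n\ge0$, we solve the generalized Riemann problem for the current traces. We insert the resulting 3-waves, and the resulting contacts in the outlets. Between updates we use front tracking in each pipe, and fronts which reach $x=0$ simply leave.

Rarefactions are split into fronts of size at most $\nu$. Contacts travel with their exact speed; only sound fronts have their speeds perturbed to avoid multiple collisions. In the $n$-th time step we choose the threshold so that the non-physical fronts created in it have total strength at most $2^{-n}\nu$.

Let $J$ be the junction state of the last update, with $\kappa_k$ replaced by $\kappa_k^\flat$. We call $\zeta_k=\kappa_k-\kappa_*$ the \emph{dormant contact}. It vanishes in outlets, and it enters the pipe if the flow reverses. A front which has left since the last update is \emph{waiting}. With $b=4d+1$ define
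\[
\Omega_k=q+b\bar m_k^-,\qquad\omega_k=\Omega_k-bm_k^-,
\]
where $m_k$ belongs to $J$. For close junction states $q/2\le\omega_k\le2q$, and $\omega_k=\Omega_k$ in outlets. For a small constant $\mu$, put
\[
V=\sum_k\Big(\sum_{\text{1-fronts}}|\sigma|+\mu\sum_{\substack{\text{3-fronts and}\\ \text{non-physical}}}|\sigma|+\Omega_k\sum_{\text{contacts}}|\sigma|+\omega_k|\zeta_k|\Big),
\]
where waiting fronts are included. Let $Q$ be the sum of the interaction potentials of the pipes. In $Q$, waiting and dormant contacts count as fronts at $x=0$, and waiting 1-fronts are omitted. Finally, let $\Upsilon=V+C_0Q$.

\emph{Step 2: The functional $\Upsilon$ decreases.} Two contacts never approach each other. Hence Theorem \ref{thm:riemann} gives $\Upsilon(0+)\le C\eps q$. As long as this bound persists, the approximate solution lies in $\mathcal D_{C\eps}$ and Theorem \ref{thm:riemann} applies at the next update. By (F1), $\Upsilon$ decreases by at least $|\sigma\sigma'|$ at each interaction in a pipe, if $C_0$ is large. It does not increase when a front leaves.

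Consider an update from $J$ to $J'$. Let $a$ be the total strength of the waiting 1-fronts, let $\tau_k$ be that of the waiting contacts of pipe $k$, and put $\theta=\sum_km_k^-\tau_k$. The new 3-waves have strengths $|\sigma_k|\le C(a+D)$. By \eqref{eq:3wave},
\[
\alpha\le Ca+C\eps D,\qquad|\Delta\kappa_k|\le\tau_k+C(a+D),\qquad\beta\le\theta+C\eps(a+D).
\]
Lemma \ref{lem:diff} now gives
\begin{equation}\label{eq:update}
D+\sum_k(|\sigma_k|+|\Delta m_k|)\le C(a+\theta),\qquad q|\Delta\kappa_*|\le2\theta+C\eps a.
\end{equation}
The new contact $\zeta_k'=\kappa_k'-\kappa_*'$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta_k'|\le|\zeta_k|+\tau_k+|\Delta\kappa_*|+C(a+\theta).
\end{equation}
Whether it is inserted or dormant, its weight is $\omega_k'=\Omega_k-b(m_k')^-$. Since $|\zeta_k'|\le C\eps$, we get
\[
\omega_k'|\zeta_k'|\le\omega_k|\zeta_k|+\Omega_k\tau_k-bm_k^-\tau_k+2q|\Delta\kappa_*|+C\eps(a+\theta).
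\]
The waiting fronts are removed at the update. Summing over $k$, the change of $V$ is at most
\[
-a-b\theta+4d\theta+C(\mu+\eps)(a+\theta).
\]
The new 3-waves increase $Q$ by at most $C\eps(a+\theta)$. By \eqref{eq:zeta}, the strength of the contacts at $x=0$ grows by at most $C(a+\theta)/q$. They approach only 1-fronts, whose total strength is at most $C\eps q$, so they also contribute at most $C\eps(a+\theta)$. We choose first $\mu$ and then $\eps_0$ small. Then
\begin{equation}\label{eq:decrease}
\Upsilon\text{ decreases by at least }(a+\theta)/2\text{ at every update.}
\end{equation}
So the scheme is defined for all times and stays in $\mathcal D_{C\eps}$.

The new strength which a given front can meet as a result of all updates is at most $\sum C(a+\theta)/q\le C\eps$. Hence, as in \cite[Chapter 7]{Br}, rarefaction fronts and non-physical fronts grow by at most a bounded factor. The scheme therefore produces $C\nu$-approximate solutions in each pipe.

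\emph{Step 3: The boundary error.} Let $\tilde U_k(t)$ be the actual traces between two updates, and put
\[
e(t)=\sum_k\Big(|\tilde p_k-p_k|+|\tilde u_k-u_k|+|u_k|\,|\tilde\kappa_k-\kappa_k|\Big).
\]
A contact can leave only while $\tilde u_k<0$. Thus $\tau_k>0$ implies $|u_k|\le C(m_k^-+a)$. It follows that $e(t)\le C(a+\theta)$, with $a,\theta$ taken at the next update. By \eqref{eq:decrease},
\begin{equation}\label{eq:e}
\int_0^\infty e(t)\,\dd t\le C\nu.
\end{equation}

\emph{Step 4: Stability.} Take two approximate solutions with parameters at most $\nu$. Their update times need not agree. With the notation of (F2), define
\[
\Phi=\sum_{k,i}\int_0^\infty W_{k,i}|s_{k,i}|\,\dd x,\qquad W_{k,i}=b_{k,i}+K_1B_{k,i}+K_2\frac{\Upsilon+\Upsilon'}q,
\]
where
\[
(b_{k,1},b_{k,2},b_{k,3})=(1,A_kw_k,\mu),\qquad w_k=2-\bar m_k^+/q.
\]
Waiting and dormant contacts count in $B_{k,1}$ as fronts at $x=0$. We have $W_{k,i}=b_{k,i}+O(\eps)$, so $\Phi$ is equivalent to the $L^1$ distance. The functions $B_{k,i}$ grow by at most $C|\sigma\sigma'|$ at an interaction and by at most $C(a+\theta)/q$ at an update. By Step 2, $\Phi$ does not increase at these times if $K_2$ is large. At all other times (F2) gives
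\[
\dot\Phi\le C\nu+\mathcal B,\qquad\mathcal B=\sum_{k,i}W_{k,i}\lambda_{k,i}|s_{k,i}|\Big|_{x=0+}.
\]

Consider one pipe and let $\tilde D=|\Delta\tilde p|+|\Delta\tilde u|$ be the difference of the actual traces. Contacts do not change $p$ or $u$. Hence
\[
2s_1=\Delta\tilde p-Z_0\Delta\tilde u+O(\eps\tilde D),\quad s_3=O(\tilde D),\quad\lambda_2|s_2|=\tilde u|\Delta\tilde\kappa|+O(\eps\tilde D).
\]
We replace the actual traces by the traces of the current junction states $J,J'$ of the two solutions. With the notation of Lemma \ref{lem:diff} and some $c>0$, this gives
\[
\mathcal B\le-c\alpha+C(\mu+\eps)D+\sum_k(w_k+O(\eps))\,m_k|\Delta\kappa_k|+C(e+e').
\]
If $m_k<0$, then $\bar m_k^+\le C\eps q$. These terms of the sum add up to at most $-(2-C\eps)\beta$. If $m_k>0\ge m_k'$, then $m_k\le CD$ and the term is $O(\eps D)$. If $m_k$ and $m_k'$ are both positive, then $\Delta\kappa_k=\Delta\kappa_*$. By the Cauchy--Schwarz inequality,
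\[
\sum_kw_k\bar m_k^+=2q-\frac1q\sum_k(\bar m_k^+)^2\le\Big(2-\frac1d\Big)q.
\]
Using both estimates in \eqref{eq:diff}, we arrive at
\[
\mathcal B\le-c\alpha-\beta/d+C(\mu+\eps)(\alpha+\beta)+C(e+e')\le C(e+e'),
\]
provided $\mu$ and $\eps_0$ were chosen small enough. By \eqref{eq:e}, $\Phi(t)\le\Phi(0+)+C\nu(1+t)$.

Hence the approximations converge in $L^1$ to a limit $S_tU$, which is an entropy solution in each pipe and has the first two properties. Lipschitz continuity in time follows from the bounds on the variation and on the speeds. The construction works on $\mathcal D_{M\eps}$ for any fixed $M$ if $\eps_0$ is small. Applying the estimate for $\Phi$ from time $s$ on gives $S_tS_sU=S_{t+s}U$.

\emph{Step 5: The coupling condition.} Let $F$ be the flux in \eqref{eq:Euler}. By \eqref{eq:update} and \eqref{eq:decrease}, the fluxes of the traces of $J(t)$ have uniformly bounded variation in time. So a subsequence converges for a.e.\ $t$. By \eqref{eq:e} and the divergence theorem, the limit is $F(S_tU(0+))$. The set of traces of $C\eps$-small junction states is compact. Hence, for a.e.\ $t$, the trace of $S_tU$ has the same fluxes as one of its elements.

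The three fluxes $(j,\Pi,E)$ of a small state satisfy
\[
E=\frac{\gamma}{\gamma-1}u(\Pi-ju)+\frac{ju^2}2,
\]
and the right side is strictly increasing in $u$. So they determine $u$ and $p=\Pi-ju$, and also $\kappa$ if $u\ne0$. For $u=0$ the coupling condition does not involve $\kappa$. Thus $S_tU$ satisfies it.

\emph{Step 6: Uniqueness.} Let $U(t)$ be an entropy solution in $\mathcal D_{C_*\eps}$. It is Lipschitz continuous in time with values in $L^1$. By the error formula \cite[Theorem 2.9]{Br}, it suffices to show that
\[
\liminf_{h\downarrow0}h^{-1}\|U(t+h)-S_hU(t)\|_{L^1}=0\quad\text{for a.e. }t.
\]
Let $\Lambda$ bound all speeds. For $x>\Lambda h$ the two functions agree by (F3). For a.e.\ $t$ the trace $U^0=U(t,0+)$ satisfies the coupling condition and, by the trace theorem for $BV$ functions, is the approximate limit of $U$ at $(t,0)$. With the Lipschitz continuity in time this gives $\|U(t+h)-U^0\|_{L^1(0,\Lambda h)}=o(h)$.

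Now replace $U(t)$ by $U^0$ on $(0,2\Lambda h)$. This changes it by $o(h)$ in $L^1$ and does not increase its variation. By Theorem \ref{thm:riemann}, the scheme keeps the value $U^0$ on $(0,\Lambda h)$ up to time $h$. Step 4 then gives $\|S_hU(t)-U^0\|_{L^1(0,\Lambda h)}=o(h)$.
\end{proof}

\section{Amplification of shocks by entropy layers}\label{sec:layers}
In this section there is no junction. We work in the mass coordinate and study one shock which moves to the right into gas at rest with state $(1,0,K(y))$. A \emph{shock solution} is of class $C^1$ behind the shock, up to the shock, and satisfies \eqref{eq:RH} on it. Data behind the shock are \emph{compatible} if they satisfy \eqref{eq:RH} and the relations obtained by differentiating \eqref{eq:RH} once along the shock. Compatible $C^1$ data have a unique local shock solution, which can be continued as long as it stays bounded in $C^1$, away from vacuum, with strict Lax inequalities \cite{LY}.

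\begin{lemma}\label{lem:shock}
Let $P$ lie in a compact subset of $(1,\infty)$ and let $\tau>0$. Suppose that the shock starts at $y=0$, that $K$ is smooth, and that $K$ and the compatible data are within $\delta$ of $1$ and $U_P$ in $C^1$. If $\delta$ is small, the shock solution exists on $[0,\tau]$ and is within $C\delta$ of $U_P$ in $C^1$ behind the shock.
\end{lemma}
\begin{proof}
All first derivatives are linear combinations of $\kappa_y$ and $\psi_\pm=u_t\pm p_t/Z$. By \eqref{eq:Lag}, $\kappa_y$ is constant in time and $(\partial_t\pm Z\partial_y)\psi_\pm$ is quadratic in first derivatives. Along the shock, whose speed we call $\sigma$, we have $\dot u\pm\dot p/Z=(1\mp\sigma/Z)\psi_\pm$. Since $f'>0$, differentiating \eqref{eq:RH} expresses $\psi_-$ and $\kappa_y$ there linearly in $\psi_+$ and $K'$.

Every $+$ characteristic comes from the initial line. Every $-$ characteristic comes from the initial line or from the shock. So the supremum $N(t)$ of the first derivatives up to time $t$ satisfies $N(t)\le C\delta+C\int_0^tN^2$, as long as the solution stays near $U_P$. A continuity argument finishes the proof.
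\end{proof}

A weak layer has no lasting effect on the shock at first order. At second order, a wave reflected by the far part of the layer is reflected again by the near part and overtakes the shock. We use this echo.

\begin{lemma}\label{lem:layer}
For every $\bar P>1$ there are $\phi\in C_c^\infty(0,1)$ and $r,\delta_0,c,C>0$ with the following property. Let $|P-\bar P|\le r$, $0<\delta\le\delta_0$ and $K=1+\delta\phi$. Let the shock start at $y=0$, with compatible data within $\delta^3$ of $U_P$ in $C^1$. Then the shock solution exists until the shock reaches $y=1$. The pressure just behind the shock stays within $C\delta$ of $P$, and at $y=1$ it lies in $[P+c\delta^2,P+C\delta^2]$.
\end{lemma}
\begin{proof}
For any fixed $\phi$, existence and the bound $C\delta$ in $C^1$ follow from Lemma \ref{lem:shock}. Let $\kappa_0=g(P)$. Let $Z$ and $\sigma<Z$ be the sound speed and the shock speed belonging to $U_P$. Define
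\[
R_\pm=u-f(P)\pm\sqrt{\kappa_0}\,\big(H(p)-H(P)\big).
\]
By \eqref{eq:char}, along the $\pm$ characteristics
\begin{equation}\label{eq:R}
\dd R_\pm=\mp(\sqrt\kappa-\sqrt{\kappa_0})\,\dd H(p).
\end{equation}

\emph{Step 1: First order.} By \eqref{eq:R}, $R_+=O(\delta^2)$ everywhere. Also $R_-$, and therefore $p$, is constant along $-$ characteristics up to $O(\delta^2)$. Inserting \eqref{eq:RH} into $R_+=O(\delta^2)$, we find that when the shock is at $y$,
\[
p=P-\delta b_1\phi(y)+O(\delta^2),\qquad\kappa=\kappa_0\big(1+\delta b_2\phi(y)\big)+O(\delta^2).
\]
Here, with all functions evaluated at $P$,
\[
b_1=\frac f{2(f'+1/Z)},\qquad b_2=1-b_1\frac{g'}g.
\]
The formulas for $f$ and $g$ give $f'/f>1/(2(P-1))$ and $g'/g<1/(\gamma P)$. Hence $0<b_1<P-1$ and $b_2>0$.

The expansion of $\kappa$ holds at all later times. The $-$ characteristic through $(t,y)$ has left the shock within $O(\delta)$ of $\sigma(y+Zt)/(\sigma+Z)$, unless it comes from the initial line. In both cases
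\begin{equation}\label{eq:p1}
p(t,y)=P-\delta b_1\phi\Big(\frac{\sigma(y+Zt)}{\sigma+Z}\Big)+O(\delta^2).
\end{equation}

\emph{Step 2: Second order.} The $+$ characteristic which meets the shock at $y=1$ is $t=1/\sigma+(y-1)/Z+O(\delta)$. On it, the argument of $\phi$ in \eqref{eq:p1} equals $\Gamma(y)+O(\delta)$, where
\[
\Gamma(y)=\vartheta y+1-\vartheta,\qquad\vartheta=\frac{2\sigma}{\sigma+Z}\in(0,1).
\]
We integrate \eqref{eq:R} along this characteristic. Since $\dd H(p)/\dd y=O(\delta)$, inserting the expansion of $\kappa$ costs $O(\delta^3)$. We then integrate by parts, insert \eqref{eq:p1}, and integrate by parts again. At the end point we obtain
\[
R_+=\frac{b_1b_2}{2Z}\,I\,\delta^2+O(\delta^3),\qquad I=\int_0^1\phi(y)\,\frac{\dd}{\dd y}\phi(\Gamma(y))\,\dd y.
\]
As $K(1)=1$, the relations \eqref{eq:RH} give $p=P+R_+/(f'+1/Z)+O(\delta^3)$ there.

\emph{Step 3: Choice of $\phi$.} Let $P=\bar P$. The points $\frac12<\Gamma(\frac12)<\Gamma(\Gamma(\frac12))$ lie in $(0,1)$. Choose a narrow bump $\phi_2$ near $\Gamma(\frac12)$ with $\phi_2'(\Gamma(\frac12))>0$. Choose a bump $\phi_1\ge0$ near $\frac12$, so narrow that $\phi_2'\circ\Gamma>0$ on its support. For $\phi=\phi_1+\phi_2$ only one of the four products survives, and
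\[
I=\vartheta\int_0^1\phi_1\,(\phi_2'\circ\Gamma)\,\dd y>0.
\]
The integral $I$ is continuous in $P$, and all error terms are locally uniform in $P$.
\end{proof}

\begin{proposition}\label{prop:cumulation}
Let $P_0>1$, $0<\delta\le\frac12$ and $\ell>0$. There are $y_*\in(0,\ell]$ and a continuous function $K$ on $(-\infty,0]$, smooth for $y<0$ and equal to $1$ for $y\le-y_*$, such that
\begin{equation}\label{eq:K}
|K-1|\le\delta,\qquad|K'(y)|\le|y|^{-3/2},\qquad\TV K=\infty,
\end{equation}
and such that the following holds. The shock which starts at $-y_*$ with the constant state $U_{P_0}$ behind it generates a shock solution on an interval $[0,T_*)$, $T_*\le2y_*$. As $t\uparrow T_*$, the shock tends to $y=0$ and the pressure just behind it tends to infinity.
\end{proposition}
\begin{proof}
Cover each interval $[P_0+n,P_0+n+1]$, $n\ge0$, by finitely many of the intervals from Lemma \ref{lem:layer}. For each of them fix an amplitude $\delta'\le\delta_0$ so small that
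\[
\delta'\sup|\phi|\le\frac\delta{n+1},\qquad C\delta'\le1,\qquad C\delta'^2\le\delta'\,\TV\phi.
\]
This assigns a layer $\delta'\phi$ to every $P\ge P_0$. The pressure gain of the layer is at most its total variation, and it has a positive lower bound when $P$ is bounded.

We construct the layers inductively, starting at a point $y_0$ at time $t_0=0$. Suppose that a shock solution has been defined up to time $t_j$, when the shock is at $y_j$ with pressure $P_j$, and that $K=1$ just to the left of $y_j$. Let $\delta_j\phi_j$ be the layer assigned to $P_j$ and put
\[
K(y)=1+\delta_j\phi_j\big((y-y_j)/\ell_j\big),\qquad y_j\le y\le y_{j+1}=y_j+\ell_j.
\]
This gas is at rest ahead of the shock, so the choice does not affect the past.

We magnify space and time about $(t_j,y_j)$ by the factor $1/\ell_j$. As $\ell_j\to0$, the data behind the shock tend to $U_{P_j}$ in $C^1$ on bounded sets. They are compatible, since they come from a shock solution. By finite speed of propagation, Lemma \ref{lem:layer} continues the solution near the shock until it reaches $y_{j+1}$, if $\ell_j$ is small. Farther to the left, the classical solution with the data at time $t_j$ exists for a time independent of $\ell_j$. The two pieces agree on their overlap by uniqueness. We also require
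\[
\ell_0\le\ell/2,\qquad\ell_j\le\ell_{j-1}/2,\qquad\delta_j\sup|\phi_j'|/\ell_j\le(2\ell_j)^{-3/2}.
\]
All of these hold for small $\ell_j$.

The $P_j$ increase, and they cannot stay bounded because of the lower bound on the gains. So $P_j\to\infty$. It follows that $\TV K=\infty$ and that the amplitudes of the layers tend to zero. In the $j$-th layer the pressure behind the shock is at least $P_j-1$. Translate so that $y_j\to0$ and put $y_*=-y_0$. On the $j$-th layer $|y|\le2\ell_j$, which gives the bound on $K'$. The shock speed exceeds $\sqrt{\gamma/K}>\frac12$, so $T_*\le2y_*$.
\end{proof}

\section{Blow-up at a stagnating junction}\label{sec:blowup}
We now let the junction produce the profile of Proposition \ref{prop:cumulation}. The first lemma provides the inflows for a prescribed outflow.

\begin{lemma}\label{lem:mixing}
Let $\mathcal C$ be a pressure loss condition and $d\ge3$. Fix $\kappa_2,\dots,\kappa_d>0$ with $\kappa_2<1<\kappa_3$. There are $\delta\in(0,\frac12]$ and smooth functions $p_k$ and $r_k>0$ of $(p,\eta,\kappa)$, defined for $|p-1|,|\eta|,|\kappa-1|\le\delta$, with $p_k=p$ at $\eta=0$, such that
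\[
U_1=(p,\eta,\kappa),\qquad U_k=(p_k,-\eta r_k,\kappa_k)\quad(k\ge2)
\]
belongs to $\mathcal C$ whenever $\eta\ge0$.
\end{lemma}
\begin{proof}
Insert $p_k=P_k$ into \eqref{eq:M}--\eqref{eq:E} and divide by $\eta$. At $\eta=0$ the equations become
\[
\sum_{k\ge2}\frac{A_kr_k}{\kappa_k}=\frac{A_1}\kappa,\qquad\sum_{k\ge2}A_kr_k=A_1.
\]
Fix small positive constants $r_4,\dots,r_d$. Since $\kappa_2<1<\kappa_3$, this is an invertible linear system for $(r_2,r_3)$ with a positive solution at $\kappa=1$. The implicit function theorem gives $r_2,r_3$ near $(p,\eta,\kappa)=(1,0,1)$.

At $\eta=0$ the weights $A_kr_k\kappa/(A_1\kappa_k)$ add up to one, and $\kappa$ is the corresponding mean of the $\kappa_k$. The logarithm is strictly concave, so $\eta^{-1}\sum_km_k\log\kappa_k$ is positive for small $\delta$.
\end{proof}

The next lemma provides a flow in the outlet which comes exactly to rest. It is essential that its constants do not depend on the variation of $\kappa$. Let
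\[
\xi(t)=e^{-1/(1-t)}\ \text{ for }t<1,\qquad\xi(t)=0\ \text{ for }t\ge1.
\]

\begin{lemma}\label{lem:piston}
There are $\eps_1,C_1>0$, depending only on $\gamma$, with the following property. Let $\kappa\colon[0,\infty)\to[\frac12,2]$ be continuous, smooth for $y>0$ and constant for large $y$. For $\eps\le\eps_1$, system \eqref{eq:Lag} has a $C^1$ solution $(p,u)$ on $[0,1]\times[0,\infty)$ with
\[
u(t,0)=-\eps\xi'(t),\qquad\|(p-1,u)\|_{C^1}\le C_1\eps,
\]
and with $(p,u)=(1,0)$ for $y\ge C_1(1-t)$.
\end{lemma}
\begin{proof}
First let $\kappa$ be smooth up to $y=0$. We solve the initial boundary value problem backward in time, starting from $(p,u)=(1,0)$ at $t=1$. The data are compatible to all orders. A smooth solution exists as long as its $C^1$ norm stays bounded and $p$ stays away from zero \cite{LY}.

Let $\chi$ be a smooth cutoff with $\chi(0)=1$. Put $w=u+\eps\xi'(t)\chi(y)$ and $n=Z^{-2}=\kappa p^{-1-1/\gamma}/\gamma$. Then
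\begin{equation}\label{eq:w}
np_t+w_y=\eps\xi'\chi',\qquad w_t+p_y=\eps\xi''\chi,\qquad w(t,0)=0.
\end{equation}
Define
\[
N(t)^2=\eps^2+\sum_{j=0}^2\int_0^\infty n\,\big(\partial_t^j(p-1)\big)^2+(\partial_t^jw)^2\,\dd y,
\]
and assume that $|p-1|+|p_t|\le\frac12$. We differentiate \eqref{eq:w} once and twice with respect to time, which produces no derivative of $\kappa$. The commutators are $n_pp_t^2$ and $3n_pp_tp_{tt}+n_{pp}p_t^3$. Both are bounded by $CN$ in $L^2$, and $n_t$ is bounded. The boundary terms vanish, so the energy identities give $|(N^2)'|\le CN^2$. Hence $N\le C\eps$.

Equation \eqref{eq:w} and its time derivative now bound $p-1$, $w$, $p_t$ and $w_t$ by $C\eps$ in $H^1(0,\infty)$, and thus in $L^\infty$. Using \eqref{eq:w} once more bounds $p_y$ and $w_y$ in $L^\infty$. For small $\eps$ this improves the assumption, so the solution exists on $[0,1]$. The statement on the support follows from finite speed of propagation.

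For general $\kappa$ we approximate uniformly by smooth functions. The derivatives $p_t,u_t$ are bounded in $L^\infty_tH^1_y\cap W^{1,\infty}_tL^2_y$, so they are equicontinuous. By \eqref{eq:Lag}, a subsequence of the solutions converges in $C^1$.
\end{proof}

\begin{theorem}\label{thm:blowup}
Let $\gamma>1$ and $d\ge3$. Let $\mathcal C$ be a pressure loss condition and $\bar U$ a state of rest. For every $\bar\eps>0$ there are Lipschitz continuous data $U^0$, equal to $\bar U$ outside a bounded set, with
\[
\sum_{k=1}^d\big(\|U_k^0-\bar U_k\|_{L^\infty}+\TV U_k^0\big)\le\bar\eps,
\]
times $0<T_0<T<\infty$, and an entropy solution on $[0,T)$ with these data such that:
\begin{enumerate}[label=(\roman*)]
\item On compact subintervals of $[0,T_0)$ the solution is Lipschitz continuous. During $[0,T_0)$ one fixed pipe $i$ is an outlet and all other pipes are inlets.
\item $\TV\rho_i(t,\cdot)\to\infty$ as $t\uparrow T_0$.
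\item For $t<T$ and $x>0$ the solution is piecewise $C^1$, with at most two shocks, and $\sup_xp_i(t,x)\to\infty$ as $t\uparrow T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Relabel the pipes so that $\bar\kappa_2\le\bar\kappa_1\le\bar\kappa_3$, and choose units in which $\bar p=\bar\kappa_1=1$. We take $i=1$. Fix $\kappa_2<1<\kappa_3$ so close to $\bar\kappa_2,\bar\kappa_3$ that they contribute at most $\bar\eps/2$ to the size of the data, and let $\kappa_k=\bar\kappa_k$ for $k\ge4$. Let $\delta$ be given by Lemma \ref{lem:mixing}. Below, $\eps$ is small and constants do not depend on it.

We first construct a flow for all $y\ge0$. Its part lying in $x>0$ will be the solution in pipe 1.

\emph{Step 1: A weak shock.} Put $y_c=C_1+1$. For $y\ge y_c$ and $0\le t<2$ we take the centered compression wave with $\kappa=1$ and
\[
u=H(1)-H(p),\qquad y-y_c=Z(p)(2-t),\qquad1\le p\le1+\eps,
\]
extended by constants on both sides. It moves to the left into the state $(1,0,1)$. It is Lipschitz continuous for $t<2$, and its variation is $O(\eps)$.

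At $t=2$ it has become a single jump at $y_c$, and we continue it by the Lax solution of the Riemann problem. Shock and rarefaction curves have second order contact. So this solution consists of a shock moving to the left with pressure $P_0=1+\eps+O(\eps^3)>1$ behind it, a contact at $y_c$, and a wave moving to the right.

\emph{Step 2: The profile.} Apply Proposition \ref{prop:cumulation} with $P_0$, $\delta$ and $\ell=\eps^2$, and put $\kappa(y)=K(-y)$. For $t\le1$ and $y\le y_c$ we take the solution of Lemma \ref{lem:piston}. It equals $(1,0,1)$ near $y_c$, so it fits Step 1. For $t\ge1$ we extend it by $(1,0,\kappa(y))$ ahead of the shock.

When the shock arrives at $y_*\le\eps^2$, we insert the mirror image of the solution from Proposition \ref{prop:cumulation}. This lasts for a time of at most $2\eps^2$, so its waves do not reach $y_c$. The flow is now defined up to a time $T\in(2,C)$. As $t\uparrow T$, the shock tends to $y=0$ and its pressure tends to infinity.

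\emph{Step 3: The position of the junction.} The Eulerian position of the particle $y$ is
\[
x(t,y)=-\eps\xi(t)+\int_0^y\frac{\dd y'}{\rho(t,y')}.
\]
Indeed, $x_t=u$ by the boundary condition of Lemma \ref{lem:piston}. Let $Y(t)$ be defined by $x(t,Y(t))=0$. Pipe 1 contains the particles $y>Y(t)$. We have $Y=0$ for $t\ge1$, and for $t<1$
\[
C^{-1}\eps\xi\le Y\le C\eps\xi,\qquad\dot Y=-\rho u.
\]
In particular $Y(0)>y_*$. So \emph{at time zero, $\kappa=1$ in all of pipe 1}, and the data there have amplitude and variation $O(\eps)$. As $t\uparrow1$ the whole profile enters the pipe. Since $p$ has uniformly bounded variation for $t\le1$, \eqref{eq:K} gives (ii) with $T_0=1$.

Let $(p,\eta,\kappa)(t)$ be the trace at $y=Y(t)$. On $[0,1)$ we have $|\xi'|=\xi/(1-t)^2\ge\xi$. Hence
\[
\big|\eta-\eps|\xi'|\big|\le C_1\eps Y\le C\eps^2|\xi'|,
\]
and so $0<\eta\le2\eps|\xi'|$. Moreover $|\dot p|+|\dot\eta|\le C\eps$, and both derivatives tend to zero as $t\uparrow1$. The function $\kappa(t)$ has infinite variation, but \eqref{eq:K} gives
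\begin{equation}\label{eq:key}
\eta|\dot\kappa|\le C\eta^2Y^{-3/2}\le C\eps^{1/2}\,\frac{\xi(t)^{1/2}}{(1-t)^4}.
\end{equation}
The right side is $O(\eps^{1/2})$ and tends to zero as $t\uparrow1$.

\emph{Step 4: The inlets.} Lemma \ref{lem:mixing} provides traces $(p_k,u_k,\kappa_k)(t)$, $k\ge2$, such that the coupling condition holds for all $t\in[0,T)$. The derivatives of $p_k$ and $u_k=-\eta r_k$ with respect to $\kappa$ are $O(\eta)$. Therefore
\[
|\dot p_k|+|\dot u_k|\le C\big(|\dot p|+|\dot\eta|+\eta|\dot\kappa|\big).
\]
By Step 3, $(p_k-1,u_k)$ is a $C^1$ function of $t$ with norm $O(\eps^{1/2})$ which vanishes for $t\ge1$. We extend it to all of $\mathbb R$ with support in $[-1,1]$ and with the same bound.

In pipe $k$ we solve the isentropic equations with $\kappa=\kappa_k$, using $x$ as the evolution variable and these traces as Cauchy data. This is a strictly hyperbolic $2\times2$ system with characteristics $\dd t/\dd x=1/(u\pm c)$, where $c$ is the Eulerian sound speed. Its $C^1$ solution exists for $0\le x\le\eps^{-1/2}/C$ and remains within $O(\eps^{1/2})$ of the constant state in $C^1$ \cite{La}. It also solves \eqref{eq:Euler}.

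There is $X$, independent of $\eps$, such that both characteristics through any point with $0\le t\le T$ and $x\ge X$ meet $x=0$ outside $[-1,1]$. The Riemann invariants are constant along them. So the solution equals $(1,0,\kappa_k)$ at such points, and we extend it by this constant to all $x\ge X$. At $t=0$, the deviation from this constant has amplitude and variation $O(\eps^{1/2})$.

\emph{Step 5: The far field.} In each pipe we join the constant state at infinity to $\bar U_k$ by a smooth monotone transition in the data. We make it so wide that it stays smooth up to time $T$, and place it so far out that it meets no other wave. For small $\eps$ the data have the required size, and (i)--(iii) hold by construction.
\end{proof}

\begin{remark}
The equations, the coupling condition and the total variation are invariant under dilations of $(t,x)$. Hence we can make the Lipschitz constant of the data arbitrarily small as well. Alternatively, we can make $T$ and the support of the perturbation arbitrarily small. Theorem \ref{thm:blowup} therefore holds on every network, with pipes of any length, which contains such a junction.
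\end{remark}

\begin{remark}
By (i) and (ii), no a priori bound on the total variation holds near a state of rest, even for Lipschitz solutions. We do not claim that the solution in Theorem \ref{thm:blowup} is unique among all weak entropy solutions with the same data.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
For full gas dynamics, the behavior of small perturbations at a junction is decided by the throughflow. If it is positive, the artificial state condition of \cite{HHW} gives a globally well-posed Cauchy problem near a uniform gas at rest, and reversal of the flow in single pipes does no harm. If it vanishes and at least three pipes meet, arbitrarily small data can lead to infinite variation and infinite pressure.

The second phenomenon cannot be removed by changing the pressure loss law or the mixing rule. With a single outlet, the temperature of the mixture is already fixed by conservation of mass and energy. It remains open whether such data are exceptional in a measure theoretic sense, and whether a positive mixing volume at the junction restores a global theory near rest.

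\begin{thebibliography}{99}
\bibitem{Br} A. Bressan, \emph{Hyperbolic Systems of Conservation Laws. The One-Dimensional Cauchy Problem}, Oxford University Press, 2000.
\bibitem{BCGHP} A. Bressan, S. \v Cani\'c, M. Garavello, M. Herty and B. Piccoli, Flows on networks: recent results and perspectives, \emph{EMS Surv. Math. Sci.} 1 (2014).
\bibitem{BD} A. Bressan and C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 247 (2023), arXiv:2305.17203.
\bibitem{BLY} A. Bressan, T.-P. Liu and T. Yang, $L^1$ stability estimates for $n\times n$ conservation laws, \emph{Arch. Ration. Mech. Anal.} 149 (1999).
\bibitem{BY} A. Bressan and F. Yu, Continuous Riemann solvers for traffic flow at a junction, \emph{Discrete Contin. Dyn. Syst.} 35 (2015).
\bibitem{CHS} R. M. Colombo, M. Herty and V. Sachers, On $2\times2$ conservation laws at a junction, \emph{SIAM J. Math. Anal.} 40 (2008).
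\bibitem{CMar} R. M. Colombo and F. Marcellini, Coupling conditions for the $3\times3$ Euler system, \emph{Netw. Heterog. Media} 5 (2010), arXiv:0911.0825.
\bibitem{CMau} R. M. Colombo and C. Mauri, Euler system for compressible fluids at a junction, \emph{J. Hyperbolic Differ. Equ.} 5 (2008).
\bibitem{DL} F. Dubois and P. LeFloch, Boundary conditions for nonlinear hyperbolic systems of conservation laws, \emph{J. Differential Equations} 71 (1988).
\bibitem{Gl} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965).
\bibitem{He} M. Herty, Coupling conditions for networked systems of Euler equations, \emph{SIAM J. Sci. Comput.} 30 (2008).
\bibitem{HHW} Y. Holle, M. Herty and M. Westdickenberg, New coupling conditions for isentropic flow on networks, \emph{Netw. Heterog. Media} 15 (2020), arXiv:2004.09184.
\bibitem{KKR} A. S. Kozyrev, B. E. Kostyleva and V. T. Ryazanov, Cumulation of shock waves in lamellar media, \emph{Sov. Phys. JETP} 29 (1969), 233.
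\bibitem{LM} J. Lang and P. Mindt, Entropy-preserving coupling conditions for one-dimensional Euler systems at junctions, \emph{Netw. Heterog. Media} 13 (2018), arXiv:1704.04035.
\bibitem{La} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, \emph{J. Math. Phys.} 5 (1964).
\bibitem{LY} T.-T. Li and W.-C. Yu, \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{Za} E. I. Zababakhin, Shock waves in layered systems, \emph{Sov. Phys. JETP} 22 (1966).
\end{thebibliography}

\end{document}
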